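\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bdy}{\partial}

\begin{document}

\title{The volume threshold for unbounded genus $g$ bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purcell and Zupan showed that, for every $g$, the genus $g$ bridge number is unbounded on a set of hyperbolic knots of bounded volume. We find the least volume at which this happens, up to an additive constant independent of $g$: it is the least volume of a hyperbolic knot of tunnel number at least $g$. This threshold is asymptotic to a linear function of $g$, whereas the earlier bound was at least cubic. We also show that, above a linear threshold, volume and bridge numbers can be prescribed together. Every convex sequence $\beta_0>\dots>\beta_h=1$ with $h\geq2$ is the bridge spectrum of hyperbolic knots whose volume is within $15$ of any given number $v\geq 37h$.
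\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic volume controls some measures of the complexity of a knot and fails to control others. It controls the tunnel number $t(K)$. Work of J\o rgensen and Thurston (see \cite{KR}) gives a constant $\kappa>0$ such that every hyperbolic knot $K\subset S^3$ satisfies
\begin{equation}\label{eq:JT}
\kappa\, t(K)\leq \vol(K).
\end{equation}
It does not control Doll's genus $g$ bridge number $b_g(K)$, the least number of bridges of $K$ with respect to a genus $g$ Heegaard surface \cite{Doll}. Indeed, Purcell and Zupan \cite{PZ} proved that
\[
V_g=\inf\{V : b_g \text{ is unbounded on the hyperbolic knots of volume less than } V\}
\]
is finite for every $g$. Their knots are Dehn fillings of a link with more than $4g^3$ components, so the resulting bound on $V_g$ grows at least cubically. We know of no later improvement.

\begin{question}\label{Q}
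How much volume does a knot need in order to have large genus $g$ bridge number?
\end{question}

There is one evident obstruction. If $t(K)<g$, then $K$ is a core of a genus $g$ Heegaard splitting of $S^3$, and $b_g(K)=1$. So already a knot with $b_g(K)\geq2$ has volume at least
\[
\tau_g=\inf\{\vol(J): J \text{ is a hyperbolic knot with } t(J)\geq g\}.
\]
Our main theorem says that, up to a bounded error, there is no other obstruction.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. If $J$ is a hyperbolic knot and $0\leq g\leq t(J)$, then there are hyperbolic knots $K_n$ with $b_g(K_n)\to\infty$ and $\vol(K_n)<\vol(J)+C$. Consequently, for every $g\geq0$,
\[
\tau_g\leq V_g\leq \tau_g+C .
\]
\end{theorem}

The threshold has a well-defined linear growth rate. Write $v_8=3.6638\ldots$ for the volume of a regular ideal octahedron.

\begin{theorem}\label{thm:growth}
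For every $g\geq 0$ we have $\kappa g\leq V_g\leq 2v_8(g+1)+C$. Moreover $V_g/g$ and $\tau_g/g$ converge to a common limit $\lambda\in[\kappa,2v_8]$.
\end{theorem}

To prove Theorem~\ref{thm:main} we twist a small unknot along an annulus, as in \cite{PZ}, and apply the same theorem of Baker, Gordon and Luecke \cite{BGL}. In \cite{PZ} the core of the annulus is a plat of high distance. Here it is an arbitrary hyperbolic knot $J$, twisted along one crossing circle. The point is that all the necessary modifications can be made near a self-tangency of the maximal cusp of $J$, at a cost in volume that does not depend on $J$.

One can ask for more, namely to choose the values of $b_g$ and of the volume. We can do this for the whole bridge spectrum $(b_0(K),b_1(K),\dots)$ at once. Call a sequence of integers $\beta_0>\beta_1>\dots>\beta_h=1$ \emph{convex} if the drops $d_i=\beta_{i-1}-\beta_i$ satisfy $d_1\geq\dots\geq d_h$.

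\begin{theorem}\label{thm:spectrum}
Let $h\geq2$, let $\beta_0>\dots>\beta_h=1$ be convex, and let $v\geq 37h$. Then there are infinitely many hyperbolic knots $K$ with
\[
b_g(K)=\beta_g \quad (0\leq g\leq h),\qquad t(K)=h,\qquad v-15<\vol(K)<v .
\]
\end{theorem}

\begin{corollary}\label{cor:pairs}
Let $g\geq0$ and $b\geq1$ satisfy $g+b\geq3$, and let $v\geq 37(g+2)$. Then there is a hyperbolic knot $K$ with $b_g(K)=b$ and $v-15<\vol(K)<v$.
\end{corollary}

By \eqref{eq:JT}, a linear threshold is necessary in the theorem, and in the corollary when $b\geq2$. A drop $d_i\geq2$ is called a \emph{gap}. Zupan showed that iterated torus knots can have any number of gaps \cite{Zupan}, and Bowman, Taylor and Zupan found hyperbolic knots with two, answering a question of Rieck and Zupan \cite{BTZ}. Theorem~\ref{thm:spectrum} gives hyperbolic knots with any number of arbitrarily large gaps. Its lower bounds are algebraic, and do not use \cite{BGL}.

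We do not compute $C$ or $\lambda$. Nor do we know whether each exact value $b_g=b\geq2$ occurs at volume $\tau_g+O(1)$. At that volume we obtain only $b_g\geq b$.

\section{Preliminaries}\label{sec:prelim}

All $3$--manifolds are orientable. A compact one is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. We write $E(L)$ for the exterior of a link, $\nu(\cdot)$ for a regular neighborhood, and $g(X)$ for Heegaard genus, so that $t(K)=g(E(K))-1$. A \emph{$(g,b)$--splitting} of a knot $K$ is a genus $g$ Heegaard splitting of $S^3$ in which each handlebody meets $K$ in $b\geq1$ arcs that are trivial, that is, simultaneously parallel into the boundary. The least such $b$ is $b_g(K)$. We have $b_{g+1}(K)\leq b_g(K)$ and $t(K)\leq g+b_g(K)-1$.

Two kinds of Dehn filling preserve $S^3$. Filling an unknot along slope $1/n$ \emph{twists} the strands passing through it $n$ times. Filling the two boundary curves of an annulus $R$ along slopes $1/n$ and $-1/n$, in the framing given by $R$, \emph{twists along $R$}: each strand crossing $R$ is made to run $n$ times around its core.

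We use Thurston's theorems \cite{Thurston} freely. A compact irreducible manifold bounded by tori is hyperbolic if it is atoroidal and not Seifert fibered. A hyperbolic Dehn filling of a hyperbolic manifold $X$ has smaller volume than $X$. All sufficiently long fillings are hyperbolic, and their volumes tend to $\vol(X)$ as the slopes get longer. We also need the following results.

\begin{theorem}[Adams \cite{Adams}]\label{thm:Adams}
A properly embedded pair of pants with essential boundary curves in a hyperbolic manifold is isotopic to a totally geodesic one. If hyperbolic manifolds are cut along disjoint such surfaces and the resulting pairs of pants are reglued in pairs, the result is hyperbolic and has the same total volume.
\end{theorem}

\begin{theorem}[Baker--Gordon--Luecke {\cite[Theorem 1.2]{BGL}}]\label{thm:BGL}
Let $K\cup L_1\cup L_2\subset S^3$ be a hyperbolic link such that $K$ bounds a disk meeting each $L_i$ transversely once. Let $R$ be an annulus with boundary $L_1\cup L_2$ that cannot be isotoped into a genus $g$ Heegaard surface of $S^3$. Then the knot $K_n$ obtained by twisting $K$ along $R$ a total of $n$ times satisfies $b_g(K_n)\geq\frac12(|n|/36-2g+1)$.
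\end{theorem}

This is the special case, also used in \cite{PZ}, in which the catching surface is a twice-punctured disk.

\begin{theorem}[Futer--Purcell {\cite[Theorem 1.1]{FP}}]\label{thm:FP}
Let $X$ be hyperbolic, fix disjoint neighborhoods of some of its cusps, and fill these cusps along slopes $s_i$ of length greater than $2\pi(2g-1)$. Let $\Sigma$ be a Heegaard surface of genus $g\geq1$ for the filled manifold.
\begin{enumerate}
\item The core of each filling torus is isotopic into $\Sigma$.
\item If, for all $i$, every slope meeting $s_i$ once has length greater than $6(2g-3)$, then $\Sigma$ is isotopic to a Heegaard surface of $X$.
\end{enumerate}
\end{theorem}

This is an effective form of results of Moriah--Rubinstein and Rieck--Sedgwick. Its proof uses the Pitts--Rubinstein min-max theorem, for which see \cite{KLS}.

\begin{lemma}\label{lem:Heegaard}
Let $X$ be hyperbolic.
\begin{enumerate}
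\item Fix a boundary torus and $1\leq g<g(X)$. There is a finite set $\mathcal S$ of slopes such that, whenever the core of a filling of this torus lies on a genus $g$ Heegaard surface, its surface slope belongs to $\mathcal S$.
\item Filling $k$ cusps of $X$ along sufficiently long slopes lowers the Heegaard genus by at most $k$.
\item Suppose $X=E(J\cup c)$, where $J$ is a nontrivial knot and $c$ is an unknot. Let $J^n$ be $J$ twisted $n$ times along $c$. Then $t(J^n)\geq t(J)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose the surface slope is $s$. Refilling along any slope $s'$ that meets $s$ once changes the gluing map of the splitting by a power of a Dehn twist. So $X(s')$ also has a genus $g$ splitting. If $s'$ is long enough, then $s$ is the shortest slope meeting it once. Since $g<g(X)$, Theorem~\ref{thm:FP}(2) shows that $s$ has length at most $6(2g-3)$.

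(2) We may assume the filled manifold has genus less than $g(X)$. By Theorem~\ref{thm:FP}(1), one core lies on a minimal genus Heegaard surface, so drilling it out raises the genus by at most one. Repeat for the other cores.

(3) Put $g=t(J)$, so that $g<g(E(J))\leq g(X)$. Suppose $n$ is large and $E(J^n)$ has a genus $g$ Heegaard surface. The core of the filling lies on it, with a slope $s\in\mathcal S$ that meets $1/n$ once. As $\mathcal S$ is finite and $n$ is large, $s=0$. This slope meets $1/0$ once, so $E(J)$ has a genus $g$ splitting, a contradiction.
\end{proof}

Our links will be built from curves on the fibers of a mapping torus, which we call \emph{level curves}. A curve in a surface is \emph{essential} if it is neither trivial nor peripheral. The following criterion is of a standard kind, and we include a proof.

\begin{lemma}\label{lem:level}
Let $F$ be a compact surface with boundary and $\phi$ a homeomorphism of $F$. Let $\Gamma_j$, $j\in\ZZ$, be nonempty systems of disjoint, nonparallel, essential curves with $\Gamma_{j+k}=\phi(\Gamma_j)$ for some $k\geq1$. Suppose that each curve of $\Gamma_j$ has positive intersection number with both $\Gamma_{j-1}$ and $\Gamma_{j+1}$, and that each essential curve has positive intersection number with some $\Gamma_j$. Then drilling $\Gamma_0,\dots,\Gamma_{k-1}$ from successive fibers of the mapping torus of $\phi$ gives a hyperbolic manifold $X$.
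\end{lemma}

\begin{proof}
The drilled curves are homotopically nontrivial, so $X$ is irreducible. The incompressible surfaces $F_j=F-\nu(\Gamma_j)$ cut $X$ into copies of $F\times I$. Let $T$ be an incompressible torus meeting these surfaces minimally. They cut $T$ into incompressible annuli, each either vertical or parallel into one end of its product region.

Suppose some annulus is parallel into level $j$. By minimality it is parallel across a curve $\gamma$ of $\Gamma_j$. The adjacent annuli have a boundary curve parallel to $\gamma$. They cannot be vertical, because $\gamma$ crosses $\Gamma_{j\pm1}$, so they too are parallel across $\gamma$. Continuing, all the annuli are nested around $\gamma$, and $T$ is parallel to $\bdy\nu(\gamma)$. If instead all the annuli are vertical, then lifting to the infinite cyclic cover gives a curve disjoint from every $\Gamma_j$. This curve is peripheral, and again $T$ is boundary parallel.

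If $X$ were Seifert fibered, the surfaces $F_j$ would be horizontal and would cut $X$ into $I$--bundles. But a component of $F_j$ carries a subgroup of infinite index in $\pi_1(F\times I)$.
\end{proof}

\section{Link descriptions}\label{sec:links}

A \emph{coherent crossing circle} for a knot $J$ is an unknot bounding a disk that $J$ crosses exactly twice, both times in the same direction. The construction rests on the following fact, whose proof occupies Section~\ref{sec:circle}.

\begin{proposition}\label{prop:circle}
There is a universal constant $C_0$ such that every hyperbolic knot $J$ has a coherent crossing circle $c$ for which $J\cup c$ is hyperbolic and $\vol(J\cup c)\leq\vol(J)+C_0$.
\end{proposition}

We first describe two fixed model links. Let $\DD$ be a round disk, and regard $\DD\times S^1$ as the exterior of an unknot, the \emph{axis}. Mark the vertices of a square centered in $\DD$, and let $\phi$ be rotation through $\pi$. The corresponding closed braid has two components $L_1$ and $L_2$, one for each diagonal. They bound an annulus $R$, swept out by the left and right sides of the square. At level $0$, let $m_1$ and $m_2$ be the curves enclosing the left and right sides. At level $1/2$, let $K$ be the curve enclosing the top side. Call the axis $c$, and put
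\[
\calM_1=K\cup L_1\cup L_2\cup m_1\cup m_2\cup c .
\]
Note that $K$ bounds a level disk meeting each $L_i$ once.

For the second model, take two disjoint subdisks of $\DD$. Over each, place a copy of $L_1\cup L_2\cup m_1\cup m_2$, and let its copy of $c$ be the boundary of the subdisk at level $0$. This gives six curves at level $0$. At level $1/2$, choose any curve $K$ that has positive intersection number with all six. Add the axis, and call the resulting twelve-component link $\calM_2$.

In both models the curves at level $0$ form a pants decomposition of the punctured fiber. They are permuted by the monodromy, and each of them crosses $K$. So $\calM_1$ and $\calM_2$ are hyperbolic by Lemma~\ref{lem:level}.

Now let $J\cup c$ be as in Proposition~\ref{prop:circle}. Then $J$ is the closure, with axis $c$, of a two-strand tangle in $\DD\times I$. We write this tangle as the half twist given by $\phi$ followed by a string link $T$. Cut $\calM_1$ open at level $0$ and insert $T$, with each of its strands thickened to a band of $R$. The circles $m_1$ and $m_2$ encircle the two bands. Call the resulting link $\calL(J)$, and keep the names of its components. By construction, the core of $R$ is now $J$.

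Given two hyperbolic knots $J_1$ and $J_2$, we insert their string links into the two subdisks of $\calM_2$ in the same way, and call the result $\calL(J_1,J_2)$. It contains two annuli whose cores form the split union of $J_1$ and $J_2$.

\begin{lemma}\label{lem:parent}
The links $\calL(J)$ and $\calL(J_1,J_2)$ are hyperbolic. With $C=C_0+\vol(\calM_1)$ and $C'=2C_0+\vol(\calM_2)$, they satisfy
\[
\vol(\calL(J))\leq\vol(J)+C,\qquad \vol(\calL(J_1,J_2))\leq\vol(J_1)+\vol(J_2)+C'.
\]
\end{lemma}

\begin{proof}
The exterior of $T$ in $\DD\times I$ is $E(J\cup c)$ cut along the twice-punctured disk bounded by $c$. In $\calL(J)$, enlarge the neighborhood of $m_i$ so that it contains the boundary of a tube around the $i$th band. The insides of the tubes are products. Hence $E(\calL(J))$ is obtained by cutting $E(\calM_1)$ along the level pair of pants bounded by $c$, $m_1$ and $m_2$, and gluing in the exterior of $T$. For $\calL(J_1,J_2)$ this is done twice. Apply Theorem~\ref{thm:Adams} and Proposition~\ref{prop:circle}.
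\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $b_g$ is nonincreasing in $g$, we may take $g=t(J)\geq1$. The circles $c,m_1,m_2$ of $\calL(J)$ bound disjoint disks, which miss the level disk bounded by $K$. Twist $k$ times along $c$, and $k'$ times along each of $m_1$ and $m_2$. This gives a link $K\cup L_1'\cup L_2'$ in $S^3$ and an annulus $R'$ with boundary $L_1'\cup L_2'$. The knot $K$ still bounds a disk meeting each $L_i'$ once. By Lemma~\ref{lem:parent}, the link is hyperbolic when $k$ and $k'$ are large.

The core of $R'$ is the knot $J^k$. Fix $k$ so large that $J^k$ is also hyperbolic and, by Lemma~\ref{lem:Heegaard}(3), satisfies $g(E(J^k))>g$. By Lemma~\ref{lem:Heegaard}(1), only finitely many slopes on $J^k$ arise from genus $g$ Heegaard surfaces of $S^3$ containing it. Raising $k'$ by one adds two full twists to $R'$. So for large $k'$, the annulus $R'$ is not isotopic into any such surface.

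Let $K_n$ be $K$ twisted $n$ times along $R'$. Theorem~\ref{thm:BGL} gives $b_g(K_n)\to\infty$. For large $n$ the knot $K_n$ is hyperbolic. Its exterior is a Dehn filling of $E(\calL(J))$, so $\vol(K_n)<\vol(J)+C$. Taking the infimum over $J$ gives $V_g\leq\tau_g+C$. We saw in the introduction that $V_g\geq\tau_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Theorem~\ref{thm:main} it suffices to study $\tau_g$. Inequality \eqref{eq:JT} gives $\tau_g\geq\kappa g$.

We next show $\tau_g\leq2v_8(g+1)$. For $g\leq1$, use the figure-eight knot. For $g\geq2$, let $J$ be the pretzel knot $P(6,3,\dots,3)$ with $g+1$ twist regions, which is hyperbolic by \cite{Menasco}. Its Fox $3$--colorings form a space of dimension $g+1$. So its group needs $g+1$ generators, and $t(J)\geq g$. Encircle each twist region by a crossing circle, remove the crossings, and add the axis of rotational symmetry. The exterior of this link is a $(g+1)$--fold cyclic cover of the exterior of the Borromean rings, which has volume $2v_8$. We recover $E(J)$ by regluing some crossing disks with a half twist and Dehn filling. Thus $\vol(J)<2v_8(g+1)$.

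It remains to prove convergence. Let $J_1,J_2$ be hyperbolic knots and $\calL=\calL(J_1,J_2)$. The connected sum $E(J_1)\#E(J_2)$ is a Dehn filling of $E(\calL)$, so Haken's lemma gives $g(E(\calL))\geq t(J_1)+t(J_2)+2$. Twist many times along the two annuli, which miss the seven twisting circles (the axis and the six curves from level $0$). Then twist many times along those circles, which form a trivial link. This fills eleven cusps along long slopes and turns $K$ into a hyperbolic knot $K'\subset S^3$. By Lemmas~\ref{lem:Heegaard}(2) and \ref{lem:parent},
\[
t(K')\geq t(J_1)+t(J_2)-10,\qquad \vol(K')<\vol(J_1)+\vol(J_2)+C'.
\]
Hence the sequence $\tau_{g+10}+C'$ is subadditive in $g$. By Fekete's lemma, $\tau_g/g$ converges.
\end{proof}

\section{A crossing circle of bounded cost}\label{sec:circle}

In this section we prove Proposition~\ref{prop:circle}. Fix a hyperbolic knot $J$ and put $M=S^3-J$. ``Universal'' means independent of $J$.

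\subsection{The circle}
Write the interior of the maximal cusp of $M$ as $\TT\times(1,\infty)$, with metric $(ds^2+dy^2)/y^2$, where $\TT$ is a flat torus. The cusp touches itself, so there are distinct points $p_1,p_2\in\TT$ such that $(p_1,1)$ and $(p_2,1)$ are identified in $M$. The rays above them form an embedded geodesic $\alpha$.

The horoballs tangent to the one at infinity have diameter $1$ and disjoint interiors. Therefore $p_1$ and $p_2$ are at distance at least $1$, the systole of $\TT$ is at least $1$, and the area of $\TT$ is at least $\sqrt3/2$. The meridian has length at most $6$ by \cite{Agol6,Lackenby}. So the geodesic meridians foliate $\TT$ with transverse width greater than $1/7$. Choose two of them, at least $1/20$ apart, that pass within $1/20$ of $p_1$ and $p_2$ respectively. Move them to disjoint meridians $\mu_i\ni p_i$ by a diffeomorphism supported in the disks of radius $1/4$ about $p_1$ and $p_2$. We may choose this diffeomorphism and its inverse to have universally bounded derivatives.

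Let $\alpha_0$ be the segment of $\alpha$ outside $\TT\times(2,\infty)$. Join the annuli $\mu_i\times[2,\infty)$ by a thin band with core $\alpha_0$. The closure in $S^3$ is a disk $D$ that meets $J$ twice. By letting the band twist through an angle less than $2\pi$, we arrange that the two intersections have the same sign. Round the corners and put $c=\bdy D$. Then $J\cup D$ collapses onto $J\cup\alpha$.

The segment $\alpha_0$ has length $2\log2$, and its distinct lifts to $\HH^3$ are a universal distance apart. Indeed, within one horoball they lie over points at distance at least $1$, and no three of the horoballs meet a ball of sufficiently small radius. So the band can be given a universal width. The lengths of the $\mu_i$, their separation, and the twisting of the band are also universally controlled. Hence:
\begin{itemize}
\item[$(\ast)$] \emph{The curve $c$ has a tubular neighborhood $D^2\times S^1\subset M$ on which, in these coordinates, the hyperbolic metric and its inverse are universally bounded in $C^2$.}
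\end{itemize}

\subsection{Hyperbolicity}
Let $X=E(J\cup c)$ and let $P=D\cap X$. Cutting $X$ along the pair of pants $P$ gives the exterior $Z$ of $J\cup D$, whose interior is homeomorphic to $M-\alpha$. The next lemma is the argument of Kojima and Sakai for closed geodesics \cite{Kojima,Sakai}. For other modifications of a link along a geodesic arc, see \cite{AMR}.

\begin{lemma}\label{lem:Z}
The manifold $Z$ contains no incompressible torus.
\end{lemma}

\begin{proof}
Let $T\subset M-\alpha$ be an incompressible torus. In $M$ it is peripheral, bounds a solid torus, or lies in a ball. In the first case $\alpha$ lies in the collar of the cusp cut off by $T$. This is impossible, because a lift of $\alpha$ joins distinct parabolic points. In the second case the solid torus misses the noncompact curve $\alpha$, so $T$ is compressible. In the third case $T$ lifts to the complement of a locally finite family of disjoint geodesics in $\HH^3$. Distance from a generic point has only one critical point on each geodesic, so this complement is exhausted by handlebodies. Its fundamental group therefore contains no $\ZZ^2$.
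\end{proof}

\begin{lemma}\label{lem:hyp}
The link $J\cup c$ is hyperbolic.
\end{lemma}

\begin{proof}
The linking number is $\pm2$, so $X$ is irreducible and boundary irreducible, and $P$ is incompressible. Also $X$ is not Seifert fibered, because it has the hyperbolic filling $E(J)$. Let $T\subset X$ be an incompressible torus meeting $P$ minimally. We show that it is boundary parallel. By Lemma~\ref{lem:Z}, $T\cap P$ is nonempty, and each of its curves is parallel in $P$ either to $c$ or to a meridian of $J$.

Suppose some curve is meridional. Surger $T$ along an innermost once-punctured subdisk of $D$. The result is a sphere that misses $c$ and meets $J$ twice. It bounds a ball $B'$ containing $c$ and a ball $B''$ missing $c$. The torus $T$ is the boundary of either $B''-\nu(J)$ or $B''\cup\nu(J)$. If the arc $J\cap B''$ is unknotted, then $T$ is compressible or boundary parallel, respectively, and we are done.

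Otherwise $J\cap B'$ is unknotted, because $J$ is prime. Then $c$ is freely homotopic in $M$ to a power of a meridian. Lift the holonomy of $M$ to $SL_2(\mathbb C)$ so that meridians have trace $2$; then $c$ has trace $2$. But by construction $c$ is the product of two meridians fixing the two distinct ends of a lift of $\alpha$. So it is conjugate to
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\omega&1\end{pmatrix},\qquad\omega\neq0,
\]
which has trace $2+\omega$. This is a contradiction.

Now suppose all curves of $T\cap P$ are parallel to $c$. They cut $T$ into annuli in $Z$. Let $A$ be one of them. Its boundary curves cobound an annulus $A'\subset\bdy Z$ whose core is parallel to $c$. The torus $A\cup A'$ is compressible in the irreducible manifold $Z$ by Lemma~\ref{lem:Z}. It does not lie in a ball, since $c$ is homologically nontrivial. So it bounds a solid torus $U\subset Z$. The core of $A'$ bounds a disk outside $U$, parallel to $D$, and hence is a longitude of $U$. Thus $A$ is parallel to $A'$. By minimality, $A'$ is not contained in one copy of $P$, so it runs across $\bdy\nu(c)$. The annuli are therefore nested around $c$. The outermost one closes up to form $T$, which is parallel to $\bdy\nu(c)$.
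\end{proof}

\subsection{Volume}
Agol, Storm and Thurston \cite{AST} used Perelman's work to bound the change in volume under drilling a closed geodesic. Viaggi \cite{Viaggi} obtained an additive bound by means of the Yamabe invariant. We use the same idea for our curve $c$, which is not a geodesic. For a Riemannian metric $\gamma$ with scalar curvature $S$, put $S_-=\max(-S,0)$ and
\[
I(\gamma)=\int (S_-/6)^{3/2}\,dV_\gamma .
\]
For a hyperbolic metric this is the volume.

\begin{lemma}\label{lem:Yamabe}
Let $X$ be a compact hyperbolic manifold, and let $\gamma$ be a metric on $X$ that is a flat product near $\bdy X$. Then $\vol(X)\leq I(\gamma)$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is closed. By Perelman's work, its Yamabe invariant is $-6\vol(X)^{2/3}$ \cite[Proposition 93.10]{KL}. In particular,
\[
\inf_{u>0}\frac{\int (8|\nabla u|^2+Su^2)\,dV_\gamma}{\|u\|_6^2}\leq-6\vol(X)^{2/3}.
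\]
By H\"older's inequality the left side is at least $-\|S_-\|_{3/2}=-6I(\gamma)^{2/3}$.

In general, $\gamma$ extends over any Dehn filling without changing $I$. To see this, take a rotationally symmetric disk of nonnegative curvature that is cylindrical near its boundary, with circumference the length of the slope. The quotient of its product with $\mathbb R$ by a suitable screw motion is the required solid torus. Apply the closed case to longer and longer fillings.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
In view of Lemmas~\ref{lem:hyp} and \ref{lem:Yamabe}, we need only put a suitable metric on $X$. Start with the hyperbolic metric on $M$. Far out in the cusp it has the form $d\xi^2+e^{-2\xi}ds^2$. On an interval $[\xi_0,\xi_0+1]$, replace $e^{-\xi}$ by $e^{-\xi_0}f(\xi-\xi_0)$, where $f$ is a fixed positive function that starts as $e^{-\xi}$ and ends constant. Truncate there. The curvature of this collar is bounded independently of $\xi_0$ and its volume tends to zero, so it contributes less than $1$ to $I$ when $\xi_0$ is large.

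Next, remove a fixed thinner tube from the neighborhood in $(\ast)$. On the remaining $T^2\times I$, use a fixed cutoff function to interpolate between the hyperbolic metric and a fixed flat product metric near the new boundary. By $(\ast)$, the curvature and volume of this region are universally bounded, and so is its contribution to $I$. Everywhere else the metric is unchanged and contributes at most $\vol(J)$.
\end{proof}

\section{Fixed $b_g$ and prescribed volume}\label{sec:spectrum}

Fix the data of Theorem~\ref{thm:spectrum}, and put $p_i=d_i+1$. Thus $\beta_g=1+\sum_{i>g}d_i$. Our knots will be obtained from a connected sum of torus knots $T(p_i,q_i)$ by twisting along circles that lie on all the relevant bridge surfaces.

\subsection{The parent links}
Let $\Delta$ be a round disk with $p=d+1\geq2$ marked points equally spaced on a concentric circle. Let $\delta$ be the braid that rotates them through $2\pi/p$. Choose one marked point $a$. Deleting a neighborhood of $\bdy\Delta$ and of the radial arc from $a$ to $\bdy\Delta$ leaves a disk $B$ containing the other $d$ points. For $d\geq2$, let $W_d$ be the exterior in $\Delta\times S^1$ of the closure of $\delta$ and the level curve $m=\bdy B$.

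We will use the following construction of Agol \cite{AgolSmall}. Take a closed path of $k$ moves between pants decompositions of a planar surface $S$. Each move replaces one curve by a curve meeting it twice, and no curve may persist throughout. Drill each new curve from $S\times S^1$ at some level during its lifetime. The result is hyperbolic and is made of $2k$ regular ideal octahedra.

\begin{lemma}\label{lem:W}
For $d\geq2$, the manifold $W_d$ is hyperbolic and $\vol(W_d)<4v_8$.
\end{lemma}

\begin{proof}
The curves $\delta^j(m)$ cut off the $p\geq3$ radial arcs in turn. Consecutive ones cross, and the complement of all the radial arcs is a disk without marked points. So Lemma~\ref{lem:level} applies.

For the volume, mark just three points of $\Delta$, namely $a$, the center $l$, and a point $l'$ on the far side of $l$ from $a$. From the product of the punctured disk with $S^1$, drill the curve $m$ around $l,l'$ and, at another level, the curve around $a,l$. This is Agol's construction with $k=2$, of volume $4v_8$. Twist once along the second curve. The strand at $a$ now travels once around $l$, and so crosses the annulus $[l,l']\times S^1$ once. Twist $d$ times along this annulus. The strand becomes a $(d+1,1)$ curve on a torus centered at $l$. At the level of $m$, all its points but one lie close to $[l,l']$, inside $m$. With suitable signs for the twists, this Dehn filling is $W_d$.
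\end{proof}

Now place small disks $B_1,\dots,B_h$ in a horizontal row in $\DD$, and a point $a$ above them. Mark $a$, and mark $d_i$ points in $B_i$. Define curves as the boundaries of thin neighborhoods of convex hulls:
\[
c_j \text{ around } \{a,B_j\},\qquad u_j \text{ around } \{B_1,\dots,B_j\},\qquad w_j \text{ around } \{a,B_1,\dots,B_j\}.
\]
Thus $w_1=c_1$, and $w_h$ is parallel to $\bdy\DD$. Identify the disk $\Delta_i$ bounded by $c_i$ with $\Delta$, so that $a$ and $B_i$ correspond to $a$ and $B$. This defines a braid $\delta_i$ supported in $\Delta_i$.

Let $S$ be $\DD$ with $a$ and the $B_i$ removed. For $j\geq2$, the curves $w_{j-1},c_j,u_j$ meet pairwise twice in the four-holed sphere bounded by $a$, $u_{j-1}$, $\bdy B_j$ and $w_j$. Fix $r\geq0$. Starting from the pants decomposition $\{w_1,\dots,w_{h-1}\}$ of $S$, make these moves:
\begin{enumerate}
\item $w_{j-1}\to c_j\to u_j$, for $j=2,\dots,h$;
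\item $u_h\to w_{h-1}\to u_h$, repeated $r$ times;
\item $u_j\to w_{j-1}$, for $j=h,\dots,2$.
\end{enumerate}
This is a closed path of length $3h-3+2r$. Every $u_j$ survives to the end of the first stage. So we may choose the levels of the drilled curves so that $c_1,\dots,c_h$ come first, in this order. After them, add a level curve $m_i=\bdy B_i$ for each $i$ with $d_i\geq2$. Let $X_r$ be the exterior in $\DD\times S^1$ of all these curves and of the closed braid $\delta_1\cdots\delta_h$, where $\delta_i$ is performed near the level of $c_i$.

\begin{lemma}\label{lem:Xr}
The manifold $X_r$ is hyperbolic, and for some $r$ we have $v-4v_8<\vol(X_r)\leq v$.
\end{lemma}

\begin{proof}
In Agol's manifold for our path, $c_i$ bounds a level pair of pants $\Delta_i-a-B_i$. To obtain $X_r$, cut along each of these. If $d_i=1$, reglue with a half twist. If $d_i\geq2$, insert $W_{d_i}$ cut along $\Delta-a-B$. Here, as in Lemma~\ref{lem:parent}, the neighborhood of $m_i$ absorbs the boundary of the tube around the strands in $B_i$. By Theorem~\ref{thm:Adams}, $X_r$ is hyperbolic and
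\[
\vol(X_r)=2v_8(3h-3+2r)+\sum_{d_i\geq2}\vol(W_{d_i}).
\]
By Lemma~\ref{lem:W}, $\vol(X_0)<10v_8h<37h\leq v$. Each increase of $r$ by one adds $4v_8$.
\end{proof}

Fix such an $r$. The level curves and the axis form a trivial link. Twist $n_i$ times along $c_i$, for $1\leq i\leq h$. Twist $k$ times along each of the other circles, including the axis; call their union $\Lambda$. With $q_i=n_ip_i+1$, we obtain the knot
\begin{equation}\label{eq:K}
K=\text{closure of }\ \delta_1^{q_1}\cdots\delta_h^{q_h}\,\psi ,
\end{equation}
where $\psi$ is a product of Dehn twists about curves in $S$. For $k=0$ this is the connected sum $K^\circ$ of the torus knots $T(p_i,q_i)$.

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
The knot $K$ has a $(g,\beta_g)$--splitting for each $0\leq g\leq h$.
\end{lemma}

\begin{proof}
Two pages of the open book with binding the axis cut $S^3$ into two balls, each a copy of $\DD\times I$. Let the first contain the braid $\delta_1^{q_1}\cdots\delta_h^{q_h}$. Let the second contain vertical strands, and absorb $\psi$ into the gluing map. Note that $\psi$ is the identity on each $B_i$. Transfer the tubes $B_1\times I,\dots,B_g\times I$ from the second ball to the first. What remains of the second ball is a planar surface times $I$, a genus $g$ handlebody with $\beta_g$ vertical arcs. These arcs are trivial. The other side is a genus $g$ handlebody $H$, and the pair $(H,K\cap H)$ does not depend on $\psi$.

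The braids $\delta_1^{q_1}$ and $\delta_2^{q_2}\cdots\delta_h^{q_h}$ have only the strand at $a$ in common. So a disk in the first ball, meeting $K$ once and missing all the $B_i\times\bdy I$, separates the first braid and its strands from the rest. Repeating this, we cut $H$ along once-punctured disks into pieces $H_1,\dots,H_h$. Here $H_i$ is the ball $\Delta_i\times I$ containing $\delta_i^{q_i}$, together with the $i$th tube if $i\leq g$. Gluing two trivial tangles along a once-punctured disk gives a trivial tangle, since two of the bridge disks join to form one. So it suffices to consider each $H_i$.

For $i>g$ we have a braid in a ball, which is trivial. For $i\leq g$, consider the closure of $\delta^{q_i}$ in $\Delta\times S^1$. It lies on a concentric torus, and radial arcs form an annulus joining it to the boundary. We obtain $H_i$ by removing a neighborhood of a short rectangle of this annulus, namely the radial arc at $a$ times an interval. The rest of the annulus is a bridge disk for the single arc $K\cap H_i$.
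\end{proof}

\subsection{Lower bounds}
For $K^\circ$ itself, the lower bounds follow from work of Taylor and Tomova \cite{TT}. We need a certificate that survives twisting, and we find one in a finite quotient of the knot group. Quotients that send meridians to reflections are a familiar way to bound $b_0$; see \cite{BBK}. To reach higher genus we count cocycles, in the spirit of Scott \cite{Scott}.

Let $\pi$ be a knot group with meridian $\mu$, and let $\FF$ be a field. We say that a representation $\rho$ of $\pi$ on $V=\FF^N$ has \emph{type $\theta$} if $\rho(\mu)=\diag(\theta,1,\dots,1)$ with $\theta\neq1$. A cocycle is a map $f\colon\pi\to V$ with $f(xy)=f(x)+xf(y)$. Let $Z(\rho)$ be the space of cocycles with $f(\mu)=0$.

\begin{lemma}\label{lem:count}
If $\pi$ is generated by $g$ elements together with $b\geq0$ conjugates of $\mu$, then $\dim Z(\rho)\leq gN+b-1$. In particular this holds if the knot has a $(g,b)$--splitting.
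\end{lemma}

\begin{proof}
Let $Z'$ be the space of cocycles with $f(\mu)\in(\mu-1)V$. It contains $Z(\rho)$ and a coboundary that does not vanish on $\mu$, so $\dim Z'>\dim Z(\rho)$. For $f\in Z'$ and $\mu'=x\mu x^{-1}$, the value
\[
f(\mu')=(1-\mu')f(x)+xf(\mu)
\]
lies in the line $(\mu'-1)V$. A cocycle is determined by its values on generators, so $\dim Z'\leq gN+b$. Finally, given a $(g,b)$--splitting, the complement of the arcs in either handlebody carries $\pi$, and its group is generated by $g$ elements and $b$ meridians.
\end{proof}

Fix a prime $\ell>p_1+1$. We require that, for each $i$,
\begin{equation}\label{eq:q}
q_i\geq p_1+3,\quad\text{and } q_i \text{ is divisible by every prime at most $\ell$ not dividing } p_i .
\end{equation}
By the Chinese remainder theorem, this is compatible with $q_i\equiv1 \pmod{p_i}$ and with $q_i$ being arbitrarily large. Let $\FF$ be a finite field containing a root of unity of order $\ell!\prod p_iq_i$.

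\begin{lemma}\label{lem:rep}
For each $1\leq N\leq d_1$, the group of $K^\circ$ has a representation $\rho$ on $\FF^N$, of some type $\theta$, with $\dim Z(\rho)\geq\sum_i\min(N,d_i)$.
\end{lemma}

\begin{proof}
The group is the free product of the torus knot groups amalgamated along $\mu$. Representations of the factors of a common type $\theta$ combine to give $\rho$, and $Z(\rho)$ is the direct sum of their spaces of cocycles. So we must choose one $\theta$ and then treat the summands separately.

We will use the following fact.
\begin{itemize}
\item[$(\dagger)$] If $2\leq j\leq e-3$, every $e$th root of unity is a product of $j$ distinct nontrivial $e$th roots of unity.
\end{itemize}
Indeed, the sums of $j$ distinct elements of $\{1,\dots,e-1\}$ fill an interval of $j(e-1-j)+1\geq e$ integers.

\emph{Choice of $\theta$.} Let $\theta$ be a root of unity whose order is as follows. If $N$ is even, it is $\ell$. If $N=1$, it is the product of all primes up to $\ell$. If $N\geq3$ is odd, it is $2\ell'\ell$, where $\ell'$ is a prime factor of $N+2$.

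Fix a summand $T(p,q)$, with $q=np+1$. By \eqref{eq:q}, we can write $\theta=\theta'\theta''$, where $\theta'$ is a $p$th root of unity and $\theta''\neq1$ is a $q$th root of unity. We claim that if $p>N$, then $\theta'$ is a product of $N$ distinct nontrivial $p$th roots of unity. If $N$ is even, then $\theta'=1$, and we use $N/2$ inverse pairs. If $N=1$, then $\theta'\neq1$. Suppose $N\geq3$ is odd. If $p=N+1$, then $\theta'=-1$ is the product of all the nontrivial roots. If $p=N+2$, then $\theta'\neq1$ is the product of all the nontrivial roots other than its inverse. If $p\geq N+3$, apply $(\dagger)$. This proves the claim.

\emph{The representations.} The group of $T(p,q)$ is $\langle x,y\mid x^p=y^q\rangle$, with meridian $\mu=xz^{-1}$, where $z=y^n$. Any matrices $x,z$ with $x^p=s$ and $z^q=s^n$, for a nonzero scalar $s$, define a representation: put $y=sz^{-p}$, so that $y^q=s$ and $y^n=z$. Following Levelt's description of hypergeometric groups (see \cite{BH}), we take $x$ and $z$ to be companion matrices. They differ in only one column, so $\mu-1$ has rank at most one. If $\det x/\det z=\theta$, the representation is therefore conjugate to one of type $\theta$.

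Suppose $p>N$, and take $s=1$. Let the eigenvalues of $x$ be $N$ distinct nontrivial $p$th roots of unity with product $\theta'$. Let those of $z$ be $N$ distinct nontrivial $q$th roots of unity with product $1/\theta''$; these exist by $(\dagger)$ if $N\geq2$, and trivially if $N=1$. The representation factors through $\langle x\rangle*\langle z\rangle=\ZZ/p*\ZZ/q$. Since
\[
1+x+\dots+x^{p-1}=0=1+z+\dots+z^{q-1},
\]
a cocycle may take arbitrary values on $x$ and $z$. The choices $f(z)=\xi$ and $f(x)=\mu\xi$, for $\xi\in\FF^N$, give $f(\mu)=0$. So this summand contributes at least $N=\min(N,p-1)$ dimensions.

Suppose $p\leq N$. Put $\eta=(-1)^{p-1}\theta$ and $s=\eta^q$. Let $x$ be the companion matrix of $X^p-s$. Let $z$ have $p$ distinct eigenvalues, all different from $1$, that are $q$th roots of $s^n$ and have product $\eta^{np}$. These exist by $(\dagger)$. If $s^n=1$, apply it directly. Otherwise multiply by $\eta^n$ a set of $p$ distinct $q$th roots of unity with product $1$. Then $\det x/\det z=(-1)^{p-1}\eta^{q-np}=\theta$. As $z$ fixes no nonzero vector, the coboundaries of the vectors fixed by $\mu$ form a space of dimension $p-1$, and they vanish on $\mu$. Add a trivial summand of dimension $N-p$. This gives a contribution of at least $p-1=\min(N,p-1)$.
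\end{proof}

\begin{lemma}\label{lem:lower}
Suppose \eqref{eq:q} holds. There is an integer $k_0\geq1$ such that, whenever $k_0$ divides $k$, the knot \eqref{eq:K} satisfies $t(K)\geq h$ and $b_g(K)\geq\beta_g$ for $0\leq g\leq h$.
\end{lemma}

\begin{proof}
For $1\leq N\leq d_1$, take $\rho$ from Lemma~\ref{lem:rep} and a basis $f_1,\dots,f_e$ of $Z(\rho)$. Together these define a homomorphism from $\pi_1E(K^\circ)$ to $(\FF^N)^e\rtimes GL_N(\FF)$. Its image $G_N$ is finite. Let $k_0$ be the product of the orders of the $G_N$.

The surjection $\pi_1E(K^\circ\cup\Lambda)\to\pi_1E(K^\circ)\to G_N$ kills the meridians of $\Lambda$ and the $k$th powers of their longitudes. So it kills the slopes $1/k$. It therefore descends to a surjection $\pi_1E(K)\to G_N$ with the same image of $\mu$. Pulling back the representation and the cocycles, we see that the conclusion of Lemma~\ref{lem:rep} holds for $K$ as well.

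For $g<h$, take $N=d_{g+1}$. By convexity and Lemma~\ref{lem:count},
\[
gN+b_g(K)-1\ \geq\ \sum_i\min(N,d_i)\ =\ gN+\sum_{i>g}d_i ,
\]
so $b_g(K)\geq\beta_g$. For $g=h$ there is nothing to prove. Finally, take $N=1$ and $b=0$ in Lemma~\ref{lem:count}. It shows that $\pi_1E(K)$ needs at least $h+1$ generators, so $t(K)\geq h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Choose the $n_i$ large and satisfying \eqref{eq:q}, and then choose a large multiple $k$ of $k_0$. Lemmas~\ref{lem:upper} and \ref{lem:lower} give $b_g(K)=\beta_g$ for $0\leq g\leq h$. Since $t(K)\leq h+b_h(K)-1=h$, they also give $t(K)=h$. The exterior of $K$ is a long Dehn filling of $X_r$. So $K$ is hyperbolic, and its volume tends to $\vol(X_r)$ strictly from below as the parameters grow. Since $4v_8<15$, Lemma~\ref{lem:Xr} shows that we get infinitely many knots with $v-15<\vol(K)<v$.
\end{proof}

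\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Apply Theorem~\ref{thm:spectrum} with the following drops. If $g=0$, take $h=2$ and $(d_1,d_2)=(b-2,1)$. If $g\geq1$ and $b\geq2$, take $h=g+1$ and every $d_i=b-1$. If $b=1$, take $h=g$ and every $d_i=1$.
\end{proof}

\end{document}
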